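\documentclass[a4paper,11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\eE}{\mathcal E}
\newcommand{\fF}{\mathcal F}
\newcommand{\jJ}{\mathcal J}
\newcommand{\pP}{\mathcal P}
\newcommand{\tT}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Classification of blow-up for the mass-critical stochastic nonlinear Schr\"odinger equation on $\RR$:\\ mass near the ground state}
\author{Claude}
\date{Autonomous unpublished manuscript}

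\begin{document}
\maketitle

\begin{abstract}
We classify the finite time singularities of the focusing mass-critical nonlinear Schr\"odinger equation on the line with multiplicative noise, for all $H^1$ solutions whose mass is close to that of the ground state. The noise may have any size and need not decay. For conservative noise, almost surely the blow-up profile is the ground state, and the rate is either the log-log rate or at least the pseudo-conformal one. If the noise has a non-degenerate non-conservative part, however small, the second alternative has probability zero.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{The problem and the main statements}

This article describes how solutions of
\begin{equation}\label{eq:main}
i\partial_tu+\partial_x^2u+|u|^4u=u\circ\frac{\mathrm dW}{\mathrm dt},\qquad x\in\RR,\ t\ge0,
\end{equation}
blow up. The product is the Stratonovich one. Fan and Xu \cite{FX} constructed global solutions of \eqref{eq:main} for real $W$ and small mass, with either sign of the nonlinearity. We work in the first range of masses where global existence fails.

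\begin{assumption}\label{as:noise}
The noise is $W(t,x)=\sum_kV_k(x)B_k(t)$, where the $B_k$ are independent real Brownian motions for a filtration $(\fF_t)$ with the usual conditions, and the complex-valued functions $V_k$ satisfy $\sum_k\|V_k\|_{W^{4,\infty}}<\infty$.
\end{assumption}

The noise is \emph{conservative} if all $V_k$ are real. This covers the noise of \cite{FX}. For $0\ne u_0\in H^1(\RR)$ there is a unique maximal solution $u\in C([0,T);H^1)$, and its $H^1$ norm is unbounded if $T<\infty$. Since $H^1(\RR)$ is an algebra, this follows from the usual truncation argument \cite{BD03}. The mass $M(u)=\|u\|_{L^2}^2$ is constant for conservative noise. In general it has a positive limit $M_T$ on $\{T<\infty\}$.

Let $Q(x)=3^{1/4}\cosh(2x)^{-1/2}$ be the ground state, and put $\ell(t)=\|Q'\|_{L^2}/\|\partial_xu(t)\|_{L^2}$. We say that $u$ \emph{has profile $Q$} if there are real $x(t)$ and $\theta(t)$ such that
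\[
e^{-i\theta(t)}\ell(t)^{1/2}u\big(t,x(t)+\ell(t)\,\cdot\,\big)\longrightarrow Q\quad\text{in }\dot H^1\cap L^\infty\text{ as }t\uparrow T.
\]
We say that $u$ \emph{obeys the log-log law within $\epsilon$} if, for all $t$ close to $T$,
\begin{equation}\label{eq:loglog}
1-\epsilon\le\frac{\ell(t)^2\log|\log(T-t)|}{2\pi(T-t)}\le1+\epsilon .
\end{equation}
For every $\epsilon\in(0,1)$ there is $\alpha_*>0$, independent of the noise and of $u_0$, for which the following two theorems hold.

\begin{thm}\label{th:cons}
Let the noise be conservative and let $M(u_0)<M(Q)+\alpha_*$. Almost surely on $\{T<\infty\}$, the solution has profile $Q$, and exactly one of the following occurs.
\begin{enumerate}
\item[(i)] The solution obeys the log-log law within $\epsilon$.
\item[(ii)] The energy of $e^{iW(t)}u(t)$ is bounded on $[0,T)$, and for a random $c>0$ and all $t$ close to $T$,
\[
\|\partial_xu(t)\|_{L^2}\ge\frac c{T-t}.
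\]
\end{enumerate}
\end{thm}

\begin{thm}\label{th:noncons}
Suppose that $\inf_x\sum_k(\Im V_k(x))^2>0$, and let $0\ne u_0\in H^1$ be arbitrary. Almost surely on $\{T<\infty,\ M_T<M(Q)+\alpha_*\}$, the solution has profile $Q$ and obeys the log-log law within $\epsilon$.
\end{thm}

Theorem~\ref{th:noncons} applies to any conservative noise after adding $i\delta B(t)$, where $B$ is an independent Brownian motion and $\delta\ne0$ is as small as one likes. Neither theorem assumes symmetry, finite variance or a sign of the energy.

\begin{rmk}
Millet, Rodriguez, Roudenko and Yang \cite[Conjecture 1]{MRRY} conjectured that, under conservative noise, a blow-up has profile $Q$ and the log-log rate. Near the ground state mass, Theorem~\ref{th:cons} proves the assertion about the profile and reduces the assertion about the rate to the exclusion of (ii). We do not exclude (ii) for conservative noise. Some non-degeneracy would be needed, since a real $W$ that is constant in space only rotates the phase. We also obtain the constant $2\pi$ only up to an error that tends to zero with $\alpha_*$.
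\end{rmk}

\subsection{Background}

For the deterministic equation
\begin{equation}\label{eq:det}
i\partial_tu+\partial_x^2u+|u|^4u=0,
\end{equation}
a log-log solution was first constructed by Perelman \cite{Per}. Merle and Rapha\"el \cite{MR03,MR04,MR05,MR06} proved that near the ground state mass the profile is always $Q$, and that negative energy forces the log-log law. Rapha\"el \cite{Rap} proved that every other blow-up in this range is at least as fast as $(T-t)^{-1}$. Such solutions exist \cite{BW}, and in the plane the Bourgain--Wang examples are known to be unstable \cite{MRS}. For recent bounds without a restriction on the mass, see \cite{KK}.

On the stochastic side, the small data theorem of \cite{FX} was extended to large defocusing data in \cite{FX21,Zha}. Blow-up with positive probability goes back to de Bouard and Debussche \cite{BD05}, and Barbu, R\"ockner and Zhang \cite{BRZ17} showed that strong non-conservative noise makes it unlikely. To my knowledge, above the minimal mass the existing results on rates concern particular solutions. The closest is that of Fan, Su and Zhang \cite{FSZ}, who obtain log-log blow-up with high probability from data prepared in the log-log regime. Solutions with the pseudo-conformal rate are constructed pathwise in \cite{SZ,RSZ}. The conjecture above rests on the simulations in \cite{MRY,MRRY}.

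\subsection{Difficulties in adapting the deterministic theory}

The deterministic classification begins with conservation of energy. A solution with large gradient has negligible energy after rescaling, so it is close to $Q$. With noise, one deep excursion to small scales might leave behind so much energy that the solution is afterwards far from $Q$. We may therefore not assume that a modulated decomposition exists near $T$.

For conservative noise, the direct estimate bounds the change of energy by $\int\|\partial_xu\|_{L^2}^2\dd t$. This suffices inside the log-log regime \cite{FSZ}. The integral always diverges, however, while the rate in (ii) comes from a bounded energy.

For non-conservative noise the energy has a martingale part with infinite quadratic variation, so no such bound is available. These fluctuations are what we use to rule out (ii).

\subsection{Overview of the proof}

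For $0\ne f\in H^1$ let $P(f)=\Im\int\bar ff'$ and $E(f)=\frac12\int|f'|^2-\frac16\int|f|^6$. We remove the momentum by setting
\[
\xi=P/M,\qquad f^\sharp=e^{-i\xi x}f,\qquad N=\|\partial_xf^\sharp\|_{L^2},\qquad H=E(f^\sharp)=E-\frac{P^2}{2M}.
\]
In the tube
\[
\tT(\alpha)=\{f:\ M(f)<M(Q)+\alpha,\ H(f)<\alpha N(f)^2\},
\]
Merle and Rapha\"el attach to $f$ a scale $\lambda\approx1/N$ and a collapse rate $b$. Both theorems rely on the following criterion.

\begin{prop}\label{pr:criterion}
Almost surely on $\{T<\infty,\ M_T<M(Q)+\alpha_*\}$ the following holds. Suppose that $u(t)\in\tT(\alpha)$ for $t$ close to $T$, and that there
\begin{equation}\label{eq:criterion}
\lambda\to0,\qquad b\ge\lambda^{1/9},\qquad\lambda^2|H|\le\lambda^{2/5}.
\end{equation}
Then $u$ has profile $Q$ and obeys the log-log law within $\epsilon$.
\end{prop}

We do not redo the modulation analysis with noise. On each time window of length $\lambda^2$ we compare the solution with an exact solution of \eqref{eq:det}, and then sum the published inequalities over the windows. As in \cite{Rap}, the result is used in both directions of time. If $b$ is large and positive compared with the errors, the solution is trapped and \eqref{eq:criterion} follows. If $b$ is large and negative, the solution was more concentrated at all earlier times, which is impossible.

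For conservative noise, we show that only the radiation can change the energy significantly, and that the radiation is controlled as long as $|b|$ is small. This gives Theorem~\ref{th:cons}.

For non-conservative noise, the mechanism is the following. In time $\lambda^2/|b|$ the noise changes $\lambda^2H$ by about $\lambda|b|^{-1/2}$, which exceeds $b^2$ when $|b|<\lambda^{2/5}$. A solution that is not yet trapped therefore has infinitely many chances, each of probability bounded below, to be pushed into the trap. L\'evy's zero--one law then gives Theorem~\ref{th:noncons}.

\subsection*{Structure of the article}

Section~\ref{sec:prelim} states the deterministic results that we quote and collects elementary estimates. Section~\ref{sec:reduced} derives the inequalities for $(\lambda,b)$ and the trapping lemma. Sections~\ref{sec:loglog}, \ref{sec:cons} and \ref{sec:noncons} prove Proposition~\ref{pr:criterion}, Theorem~\ref{th:cons} and Theorem~\ref{th:noncons} respectively.

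\subsection*{Notations}

We write $H^\pm=\max(\pm H,0)$, $\langle y\rangle=(1+y^2)^{1/2}$ and $\Lambda=\frac12+y\partial_y$. The space $\Sigma$ has norm $\|\langle y\rangle\phi\|_{L^2}+\|\phi'\|_{L^2}$, and $\Sigma'$ is its dual. We set
\[
\|g\|_*^2=\int|g'|^2+\int|g|^2e^{-|y|}.
\]
This norm is equivalent to $\|g'\|_{L^2}+|g(0)|$, and it dominates $\|g\|_{\Sigma'}$ by Hardy's inequality.

The small parameters are chosen in the order $\epsilon,\eta,\alpha_0,\alpha,\alpha_*$, with $\eta<1/100$ and $\alpha_*\le\alpha/2$. The symbol $\delta(\alpha)$ denotes a quantity that tends to zero with $\alpha$. The constants $c_0,C_0,c_1,C_1,C_2$ depend on $\eta$ only. From Section~\ref{sec:stoch} on, unnumbered constants $c,C$ may depend on the noise and on $\omega$, but not on time. Finally,
\[
\Gamma(b)=e^{-(1-\eta)\pi/|b|},\qquad\Gamma_+(b)=e^{-(1+\eta)\pi/|b|}.
\]

\section{Preliminaries}\label{sec:prelim}

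\subsection{The estimates of Merle and Rapha\"el}

For small $|b|$, let $Q_b$ be the truncated self-similar profiles of \cite[Proposition 1]{MR06}. They are even, $C^1$ in $b$, and $Q_0=Q$. The function $Q_b$ with its first three derivatives, and $\partial_bQ_b$ with its first two, are bounded by $Ce^{-|y|/2}$.

\begin{prop}[\cite{MR03,Rap,MR06}]\label{pr:MR}
For each $\eta$, the truncation of the profiles and $\alpha_0>0$ can be chosen so that the following holds for $\alpha\le\alpha_0$.
\begin{enumerate}
\item[(a)] Every $f\in\tT(\alpha)$ has a unique decomposition
\[
f^\sharp(x)=e^{i\theta}\lambda^{-1/2}(Q_b+\eps)\Big(\frac{x-x_0}\lambda\Big),\qquad|b|+\|\eps\|_{H^1}\le\delta(\alpha),
\]
with $\eps$ orthogonal to $y^2Q_b$, $yQ_b$, $i\Lambda Q_b$ and $i\Lambda^2Q_b$ for the real inner product. The Jacobian of these four conditions with respect to $(b,\lambda,x_0,\theta)$ is invertible at $f=Q$. We put $\eE=\|\eps\|_*^2$.
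\item[(b)] If a solution of \eqref{eq:det} lies in $\tT(\alpha)$ on a time interval, then there, with $\mathrm ds=\mathrm dt/\lambda^2$,
\begin{align}
b_s&\ge c_0(\eE+\lambda^2H^-)-C_0\lambda^2H^+-\Gamma(b),\label{eq:MRvirial}\\
|\lambda_s/\lambda+b|&\le C_0(\eE+\lambda^2|H|)+\Gamma(b).\label{eq:MRscale}
\end{align}
\item[(c)] If moreover $b>0$ and $\lambda^2|H|\le e^{-100/b}$ on the interval, there is a function $\jJ$ on it with
\begin{equation}\label{eq:MRJ}
\jJ_s\le-\Gamma_+(b),\qquad(1-\eta)b^2\le\jJ\le(1+\eta)b^2+e^{\eta/b}\eE .
\end{equation}
\end{enumerate}
\end{prop}

Part (a) is the variational characterisation of $Q$ followed by modulation; the version allowing positive energy is in \cite{Rap}. Part (b) is \cite[Proposition 2 and Lemma 5]{MR06}. Part (c) is the Lyapunov functional of \cite[Proposition 4]{MR06}, with the bounds on its size from Section 5 of that paper. We have normalised its leading coefficient and taken the two small parameters of \cite{MR06} small in terms of $\eta$. These estimates are consequences, at each fixed time, of the decomposition and the conservation laws, which is how they are used in bootstrap arguments; see \cite{PR} and the review in \cite{Fan}. They are stated there for zero momentum, and a Galilean transformation gives the form above.

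We write $D=\eE^{1/2}+|b|$. Since $\|Q'\|_{L^2}^2=\sqrt3\pi/4$, we may assume that
\[
D\le1\qquad\text{and}\qquad1\le\lambda N\le\tfrac54\qquad\text{on }\tT(\alpha_0).
\]

\subsection{Stability of the decomposition}

\begin{lem}\label{le:lip}
There is $\delta_1>0$ such that, for $\alpha_0$ small and $f,g\in\tT(\alpha_0)$, the following holds with $d(f,g)=|b(f)-b(g)|+|\log(\lambda(f)/\lambda(g))|$.
\begin{enumerate}
\item[(a)] Suppose that a common $L^2$ dilation, together with translations and phase rotations, takes $f^\sharp,g^\sharp$ to functions $F,G$ within $L^2$ distance $\delta_1$ of $Q$. Then
\[
d(f,g)\le C\|F-G\|_{\Sigma'},\qquad D(f)\le C\|F-Q\|_* .
\]
\item[(b)] If $N(f)\le4N(g)$ and $\|f-g\|_{L^2}$ is small enough, then
\[
d(f,g)+\lambda(g)\,|\xi(f)-\xi(g)|\le C\|f-g\|_{L^2}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
(a) The parameters $p=(b,\log\lambda,x_0,\theta)$ of $F$ and of $G$ are close to zero. They solve an equation $\Re\langle F-Q_p,\Psi_p\rangle=0$, and the same equation with $G$, where $Q_p$ is the modulated profile. The four components of $\Psi_p$ are bounded in $\Sigma$, and their $p$-derivatives are bounded in $L^2$. The $p$-derivative of the left side is therefore close to a fixed invertible matrix. So the two sets of parameters differ by at most $C\|F-G\|_{\Sigma'}$. Taking $G=Q$ gives $|p|\le C\|F-Q\|_*$, and hence the bound on $D(f)$.

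(b) Write $\zeta=\xi(f)-\xi(g)$. Then
\[
M(f)|\zeta|=|P(e^{-i\xi(g)x}f)-P(g^\sharp)|\le\|f-g\|_{L^2}\big(N(f)+N(g)+C|\zeta|\big),
\]
which gives the bound on $\zeta$. Now normalise both functions by the parameters of $g$. Up to a constant phase, the different Galilean factors contribute $e^{-i\lambda(g)\zeta y}=1+O(\lambda(g)|\zeta y|)$. Thus $\|F-G\|_{\Sigma'}\le C\|f-g\|_{L^2}$, and (a) applies.
\end{proof}

\begin{lem}\label{le:window}
Let $\alpha$ be small, and let $\tilde u$ solve \eqref{eq:det} with $\tilde u(t_0)\in\tT(\alpha)$ of scale $\lambda_0$. For $|t-t_0|\le10\lambda_0^2$ the solution exists and lies in $\tT(2\alpha)$, and
\[
|\log(\lambda(\tilde u(t))/\lambda_0)|\le\delta(\alpha),\qquad D(\tilde u(t_0))\le CD(\tilde u(t)).
\]
\end{lem}

\begin{proof}
After applying symmetries, $\tilde u(t_0)$ is $H^1$-close to $Q$. All claims but the last follow from continuity of the flow near the solution $e^{is}Q$.

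For the last one, normalise by the parameters at time $t$ instead, and write the solution as $e^{is}Q+g(s)$ for $|s|\le20$. Then $g$ is small in $H^1$ and $\|g(0)\|_*\le CD(\tilde u(t))$. It solves $ig_s+g_{yy}=G$, with $|G|\le C|g|$ and $|G_y|\le C(|g_y|+e^{-|y|}|g|)$. Duhamel's formula bounds the growth rate of $\|g_y\|_{L^2}$ by $C\|g\|_*$. An integration by parts gives $|\partial_s\int|g|^2e^{-|y|}|\le C\|g\|_*^2$. Hence $\|g(s)\|_*\le C\|g(0)\|_*$, and Lemma~\ref{le:lip}(a) concludes.
\end{proof}

\subsection{It\^o formulas and moduli of continuity}\label{sec:stoch}

With $F_W=\sum_kV_k^2$, the It\^o form of \eqref{eq:main} is
\[
\mathrm du=i(u_{xx}+|u|^4u)\dd t-\tfrac12F_Wu\dd t-iu\dd W.
\]
The It\^o formulas for $M$, $P$, $E$ and $\|u\|_{H^1}^2$ are justified by regularisation, as in \cite{BD03,BRZ16}. The process $\log M$ has bounded coefficients, so $M_T$ exists and is positive. The process $\log\|u\|_{H^1}^2$ has bounded diffusion coefficient, and its drift is at most $C(1+\|u\|_{L^\infty}^4)\le C(1+MN^2)$. Therefore
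\begin{equation}\label{eq:infinite}
\int_0^TN^2\dd t=\infty\qquad\text{almost surely on }\{T<\infty\}.
\end{equation}

The functional $H$ is invariant under $f\mapsto e^{i\zeta x}f$ and is conserved by \eqref{eq:det}. At a point $f$ with $P(f)=0$, its first derivative is that of $E$, and its second derivative in the direction $g$ is $O(\int|g'|^2+|f|^4|g|^2)$. Consequently
\begin{equation}\label{eq:ito}
\mathrm dH=\mathfrak m\dd t+\mathrm dX,\qquad X=\sum_k\int_0^th_k\dd B_k,\qquad R=\langle X\rangle=\int_0^tq\dd t,
\end{equation}
where $q=\sum_kh_k^2$ and
\begin{equation}\label{eq:coeff}
h_k=\int\Im V_k\,\big(|\partial_xu^\sharp|^2-|u|^6\big)+O(\|V_k'\|_{L^\infty}N),\qquad|\mathfrak m|+q^{1/2}\le C(1+N)^2.
\end{equation}
The constants here depend only on the noise and on a bound for the mass. Put also
\[
Z(t)=-\int_0^te^{-ir\partial_x^2}\big(\tfrac12F_Wu\dd r+iu\dd W\big).
\]

\begin{lem}\label{le:modulus}
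Almost surely on $\{T<\infty\}$ there is $C$ such that, for $t<t'<T$:
\begin{enumerate}
\item[(a)] $\|Z(t')-Z(t)\|_{L^2}\le C(t'-t)^{0.48}$;
\item[(b)] if $n\ge2$ and $N\le n$ on $[t,t']$, then $|H(t')-H(t)|\le Cn^{2.01}(t'-t)^{0.48}$;
\item[(c)] $|X(t)|\le C(1+R(t))^{3/5}$.
\end{enumerate}
\end{lem}

\begin{proof}
By stopping, we may assume that time and mass are bounded. Then $Z$, and the processes $4^{-j}\int\mathbf 1_{\{N\le2^j\}}\dd H$, have coefficients bounded uniformly in $j$. By the Burkholder and Kolmogorov inequalities, their H\"older seminorms of order $0.48$ have uniformly bounded second moments. This gives (a). By Borel--Cantelli the $j$th seminorm is $O(j)$, which gives (b). Part (c) holds because $X$ is a Brownian motion run with the clock $R$.
\end{proof}

If $\tilde u$ solves \eqref{eq:det} with $\tilde u(t_0)=u(t_0)$, then Duhamel's formula, part (a) and Gr\"onwall's lemma give
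\begin{equation}\label{eq:gronwall}
\|u(t)-\tilde u(t)\|_{L^2}\le C|t-t_0|^{0.48}\exp\Big(C\Big|\int_{t_0}^t\big(N(u)^2+N(\tilde u)^2\big)\dd r\Big|\Big).
\end{equation}
This holds simultaneously for all $t_0$ and $t$, in either order.

\section{The reduced inequalities}\label{sec:reduced}

Fix $\omega$, outside the null sets above, with $T<\infty$ and $M_T<M(Q)+\alpha_*$. Choose $t_*<T$ so that $M<M(Q)+\alpha_*$ on $[t_*,T)$.

\subsection{The gauge transformation for conservative noise}

Suppose in this subsection that $W$ is real. Following \cite{BRZ16}, put $v=e^{iW}u$ and $A=\partial_xW$. Then $A\in C([0,T];W^{3,\infty})$, and
\begin{equation}\label{eq:v}
v_t=i(v_{xx}+|v|^4v)+2Av_x+A_xv-iA^2v .
\end{equation}
The second bound in the next lemma says that the bubble itself does not drive the energy.

\begin{lem}\label{le:energy}
Evaluate all functionals at $v(t)$, and let $Y=1+|H|+\xi^2$. For almost every $t$,
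\begin{equation}\label{eq:crude}
|\xi_t|\le C(1+|\xi|+N),\qquad|H_t|+|Y_t|\le C(Y+N^2).
\end{equation}
For almost every $t$ with $v(t)\in\tT(\alpha)$,
\begin{equation}\label{eq:fine}
|Y_t|\le C(Y+\lambda^{-2}\eE).
\end{equation}
\end{lem}

\begin{proof}
Let $\mathfrak e=\frac12|v^\sharp_x|^2-\frac16|v|^6$, $j=\Im(\overline{v^\sharp}v^\sharp_x)$ and $U=A^2-2\xi A$. Integrations by parts, justified by mollification (compare \cite{FSZ}), give
\[
H_t=4\int A_x\mathfrak e-\int U_xj-\frac12\int A_{xxx}|v|^2,\qquad M\xi_t=2\int A_xj-\int U_x|v|^2 .
\]
This proves \eqref{eq:crude}. For \eqref{eq:fine} it suffices to show that, when $\|\varphi\|_{W^{2,\infty}}\le1$,
\[
\Big|\int\varphi\,\mathfrak e\Big|\le C(1+|H|+\lambda^{-2}\eE),\qquad\Big|\int\varphi j\Big|\le C(1+\lambda^{-1}\eE^{1/2}).
\]
Since $\int\mathfrak e=H$ and $\int j=0$, we may subtract $\varphi(x_0)$ from $\varphi$. In the variable $y$ the weight is then $O(\min(1,\lambda|y|))$, and its even part is $O(\lambda^2y^2)$.

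Expand $Q_b+\eps$ in the first integral, which carries the factor $\lambda^{-2}$. The terms without $\eps$ are $O(1)$, because $Q_b$ is even. The mixed terms are $O(\lambda^{-1}\eE^{1/2})$. The terms without $Q_b$ are $O(\lambda^{-2}\eE)$, by the Gagliardo--Nirenberg inequality. The second integral carries the factor $\lambda^{-1}$. There the terms containing $Q_b$ are $O(1)$, and the remaining one is $O(\lambda^{-1}\eE^{1/2})$.
\end{proof}

\subsection{Comparison with exact solutions}

We treat two paths $f(t)$ at once. Each comes with a size $Y$ and an error $\mu$.
\begin{itemize}
\item \emph{Case U} (any noise): $f=u$, $\ Y=H^++N^{11/10}$, $\ \mu=\lambda^{9/10}$.
\item \emph{Case V} (conservative noise): $f=v$, $\ Y=1+|H|+\xi^2$, $\ \mu=C\lambda^2Y$ with $C$ large.
\end{itemize}
All functionals are evaluated at $f(t)$, and a numerical subscript $i$ on one of them means evaluation at $t_i$. A time $t\in[t_*,T)$ is called \emph{regular} if
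\[
N>N_*\qquad\text{and}\qquad Y<\kappa_*N^2 .
\]
Here $N_*\ge N(t_*)$ is large and $\kappa_*\le\alpha/2$ is small. At a regular time $f(t)\in\tT(\alpha)$, and $\mu$ is as small as we wish. The time $t_*$ is not regular. The threshold $N_*$ depends on $\omega$. In Case U, $\kappa_*$ and the constants $K_*,\kappa_0,K_0$ below depend only on $\eta$ and $\alpha$. In Case V they may depend on $\omega$.

\begin{lem}\label{le:track}
Suppose that all times between $t_0$ and $t$ are regular and that $|t-t_0|\le10\lambda_0^2$. Let $\tilde f$ solve \eqref{eq:det} with $\tilde f(t_0)=f(t_0)$. Then $\frac12\le N(t)/N_0\le2$, the errors $\mu(t)$ and $\mu_0$ are comparable, and
\begin{equation}\label{eq:track}
d\big(f(t),\tilde f(t)\big)+\lambda_0^2|H(t)-H_0|\le\mu_0 .
\end{equation}
In Case U we also have $\lambda_0|\xi(t)-\xi_0|\le\mu_0$.
\end{lem}

\begin{proof}
By continuity we may assume the bound on $N/N_0$, since \eqref{eq:track} and Lemma~\ref{le:window} improve it. In Case U, \eqref{eq:gronwall}, Lemma~\ref{le:lip}(b) and Lemma~\ref{le:modulus}(b) bound all the differences by $C\lambda_0^{0.95}$. This is at most $\mu_0$ for $N_*$ large.

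In Case V, \eqref{eq:crude} shows that $Y$ is comparable to $Y_0$ on the window, and that
\[
\lambda_0|\xi-\xi_0|+\lambda_0^2|H-H_0|\le C\lambda_0^2Y_0 .
\]
Let $z(t)$ solve $z'=2\xi_0-2A(t,z)$, starting from the centre of $v(t_0)$. With $t=t_0+\lambda_0^2\tau$ and $x=z(t)+\lambda_0y$, put
\[
w(\tau,y)=\lambda_0^{1/2}e^{-i\xi_0x+i\xi_0^2(t-t_0)}v(t,x).
\]
Then $w$ is bounded in $H^1$. By \eqref{eq:v} it solves $w_\tau=i(w_{yy}+|w|^4w)+r$, where
\[
r=2\lambda_0\big(A(t,x)-A(t,z)\big)w_y+\lambda_0^2(2i\xi_0A+A_x-iA^2)w .
\]
Hence $\|\langle y\rangle^{-1}r\|_{L^2}\le C\lambda_0^2Y_0$ and $\|r\|_{L^2}\le C(\lambda_0+\lambda_0^2Y_0)$.

Let $\tilde w$ solve \eqref{eq:det} with the same datum as $w$. The difference $g=w-\tilde w$ solves
\[
g_\tau=i(g_{yy}+p_1g+p_2\bar g)+r,\qquad g(0)=0,
\]
with $p_1,p_2$ bounded in $H^1$. The second bound on $r$ shows that $g$ is small in $L^2$. The free group for bounded times, and multiplication by an $H^1$ function, are bounded on $\Sigma$. So the adjoint equation is bounded on $\Sigma$, and by duality the first bound on $r$ gives $\|g\|_{\Sigma'}\le C\lambda_0^2Y_0$. Multiplying $w$ by $e^{-i\lambda_0(\xi-\xi_0)y}$ makes an error of the same size in $\Sigma'$. Lemma~\ref{le:lip}(a) now gives \eqref{eq:track}.
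\end{proof}

\begin{prop}\label{pr:reduced}
There is $K_*$ such that the following holds with $\varrho=K_*\lambda^2Y$ and $\mathrm ds=\mathrm dt/\lambda^2$. If $[t_1,t_2]$ consists of regular times, then
\begin{align}
b_2-b_1&\ge\int_{s_1}^{s_2}\big(c_1\lambda^2H^--\Gamma(b)-\varrho\big)\dd s-\min(\varrho_1,\varrho_2),\label{eq:V}\\
\Big|\log\frac{\lambda_2}{\lambda_1}+\int_{s_1}^{s_2}b\dd s\Big|&\le\eta+C_1\int_{s_1}^{s_2}\big(\Gamma(b)+\varrho\big)\dd s .\label{eq:L}
\end{align}
If moreover $s_2-s_1=1$, then
\begin{equation}\label{eq:D}
D_2^2\le C_2(b_2-b_1)+C\int_{s_1}^{s_2}(b^2+\varrho)\dd s .
\end{equation}
\end{prop}

\begin{proof}
Consider a piece of $s$-length at most $2$, and the exact solution that agrees with $f$ at its right end. Mark the quantities of this solution by a tilde. By Lemma~\ref{le:track}, $\mathrm d\tilde s=(1+O(\mu))\dd s$, and $\tilde b$, $\log\tilde\lambda$, $\tilde\lambda^2\tilde H$ differ from $b$, $\log\lambda$, $\lambda^2H$ by $O(\mu)$. The function $\Gamma$ is Lipschitz. Integrating \eqref{eq:MRvirial} over the piece gives
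\begin{equation}\label{eq:piece}
c_0\int(\tilde\eE+\lambda^2H^-)\dd s\le\Delta b+\int\big(C_0\lambda^2H^++\Gamma(b)\big)\dd s+O(\mu).
\end{equation}
Inserting this in the integral of \eqref{eq:MRscale} gives
\[
\Big|\Delta\log\lambda+\int b\dd s\Big|\le\frac{C_0}{c_0}\Delta b+C_1\int\big(\lambda^2H^++\Gamma(b)\big)\dd s+O(\mu).
\]
If $s_2-s_1\ge1$, divide the interval into pieces with lengths in $[1,2]$ and add. The terms $O(\mu)$ are absorbed by $\int\varrho\dd s$. If $s_2-s_1<1$, there is a single such term, and it is at most $\min(\varrho_1,\varrho_2,\eta/2)$. Since $C_0|b_2-b_1|/c_0\le\eta/2$ for small $\alpha$, we obtain \eqref{eq:V} and \eqref{eq:L}.

Finally, Lemma~\ref{le:window} bounds $D_2^2$ by a constant times $\int(\tilde\eE+\tilde b^2)\dd s$. So \eqref{eq:D} follows from \eqref{eq:piece}.
\end{proof}

Integrating \eqref{eq:D} in $s_2$, and using $D\le1$, we get on every interval $J$ of regular times
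\begin{equation}\label{eq:radiation}
\int_J\lambda^{-2}\eE\dd t=\int_J\eE\dd s\le C\Big(1+\int_Jb^2\dd s+\int_JY\dd t\Big).
\end{equation}

\subsection{Trapping}

We may assume $C_1\ge1$. Put $\kappa_1=\eta/(1000C_1)$, and take $\alpha$ so small that $\Gamma(b)\le\kappa_1b^2$ on $\tT(\alpha)$.

\begin{lem}\label{le:trap}
There is $\kappa_0>0$ with the following property. Let $t_0$ be regular, with $N_0\ge10N_*$ and $b_0>0$. Put $\sigma(t)=\int_{t_0}^tb\lambda^{-2}\dd t'$, and consider the bounds
\begin{equation}\label{eq:trap}
b\ge\tfrac12b_0e^{-\sigma/10},\qquad\big|\log(\lambda/\lambda_0)+\sigma\big|\le1+\sigma/100 .
\end{equation}
Suppose that $\lambda^2Y\le\kappa_0b_0^2e^{-\sigma/5}$ on every regular interval $[t_0,t]$ on which \eqref{eq:trap} holds. Then $[t_0,T)$ is regular and \eqref{eq:trap} holds on it.

The same is true backward in time, on $[t_*,t_0]$, with $b$ replaced by $-b$.
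\end{lem}

\begin{proof}
Take $\kappa_0=\min(\kappa_1/K_*,\kappa_*/2)$. By continuity it suffices to improve the bounds on an interval where they hold. Regularity is improved, since $Y/N^2\le\lambda^2Y\le\kappa_*/2$ and $N\ge N_0/4$.

Put $g=b_0e^{-\sigma/10}$. Then $\varrho\le\kappa_1g^2$, so $\Gamma(b)+\varrho\le5\kappa_1b^2$, and \eqref{eq:L} improves the second bound in \eqref{eq:trap}. Suppose that $b_2=g_2/2$ at some time $t_2$. Let $t_1$ be the last earlier time with $b=g$. On $[t_1,t_2]$ we have $b^2\dd s\le g\dd\sigma$, so \eqref{eq:V} gives
\[
-\tfrac12g_1\ge b_2-b_1\ge-5\kappa_1\int g\dd\sigma-\kappa_1g_1\ge-51\kappa_1g_1,
\]
which is false. The inequalities \eqref{eq:V} and \eqref{eq:L} are invariant under $(t,b)\mapsto(-t,-b)$, which gives the last assertion.
\end{proof}

Under \eqref{eq:trap} we have
\begin{equation}\label{eq:trapint}
\lambda\le e\lambda_0e^{-0.99\sigma},\qquad s-s_0\le20b_0^{-1}e^{\sigma/10},\qquad\int_{s_0}^s\lambda^{-2}\dd s\le C\lambda_0^{-2}b_0^{-1}e^{2.12\sigma}.
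\end{equation}
Note that $N(f)=\min_\zeta\|(\partial_x-i\zeta)f\|_{L^2}$, so that $|N(u)-N(v)|\le C$. Thus \eqref{eq:infinite} holds in both cases. If \eqref{eq:trap} holds up to $T$, it follows that $s\to\infty$, and hence
\begin{equation}\label{eq:trapped}
\sigma\to\infty,\qquad\lambda\to0,\qquad b\ge c\lambda^{0.102}.
\end{equation}

Define $L(t)=\max(1,\sup_{[0,t]}|H|)$ in Case U, and $L(t)=\sup_{[0,t]}Y$ in Case V.

\begin{cor}\label{co:backward}
There is $K_0\ge1$ such that, at every regular time with $N\ge10N_*$,
\[
b\ge-K_0\lambda\max(L,N^{6/5})^{1/2}\quad\text{in Case U},\qquad b\ge-K_0\lambda L^{1/2}\quad\text{in Case V}.
\]
\end{cor}

\begin{proof}
Suppose that the bound fails at $t_0$. Before $t_0$ we have $Y\le L_0+N^{11/10}$ in Case U and $Y\le L_0$ in Case V. So the backward version of \eqref{eq:trap} implies that $\lambda^2Y$ is at most an absolute constant times $K_0^{-2}b_0^2e^{-0.89\sigma}$. For large $K_0$, Lemma~\ref{le:trap} shows that $t_*$ is regular, which it is not.
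\end{proof}

\section{The log-log law -- proof of Proposition~\ref{pr:criterion}}\label{sec:loglog}

We work in Case U. By \eqref{eq:criterion}, some interval $[t_0,T)$ is regular, and $\varrho\le C\lambda^{2/5}=o(b^2)$ on it. Put $\sigma=\int_{t_0}^tb\lambda^{-2}\dd t'$. If $t_0$ is close enough to $T$, then \eqref{eq:L} gives
\begin{equation}\label{eq:scale}
\big|\log(\lambda_2/\lambda_1)+\sigma_2-\sigma_1\big|\le\eta+\eta(\sigma_2-\sigma_1),\qquad t_0\le t_1\le t_2 .
\end{equation}
In particular $\sigma\to\infty$, and $\sigma$ is comparable to $\log(1/\lambda)$ near $T$. We shall prove that, near $T$,
\begin{equation}\label{eq:blaw}
(1-3\eta)\frac\pi{\log\sigma}\le b\le(1+10\eta)\frac\pi{\log\sigma}.
\end{equation}

\subsection{The lower bound for $b$}

It suffices to consider times $t_2$ at which $x=b_2/(1-\eta)$ is below a small constant, and below $b_0$. Let $t_1$ be the last time before $t_2$ with $b=x$. Since $\varrho/b\le C\lambda^{1/4}$, we get from \eqref{eq:scale} and \eqref{eq:criterion} that
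\[
\varrho_1+\int_{s_1}^{s_2}\varrho\dd s\le C\lambda_1^{1/4}\le Cx^{9/4}.
\]
The function $\Gamma(b)/b$ is increasing on $(0,1]$. So \eqref{eq:V} gives $\eta x\le\sigma_2\Gamma(x)/x+Cx^{9/4}$. For small $x$ this implies
\[
\sigma_2\ge x^3/\Gamma(x)\ge e^{(1-2\eta)\pi/x},
\]
and the lower bound in \eqref{eq:blaw} follows.

\subsection{The upper bound for $b$}

Because $b$ depends only logarithmically on the elapsed rescaled time, one comparison with an exact solution is enough. Fix $t_2$ close to $T$. Put $S=\sigma_2^{1-\eta}$, and choose $t_1$ with $s_2-s_1=S$. On $[t_1,t_2]$ the quantity $\sigma$ varies by at most $S$. Moreover $e^{CS}=\lambda_2^{-o(1)}$, so $\lambda=\lambda_2^{1+o(1)}$ there, and $t_2-t_1=\lambda_2^{2+o(1)}$.

Let $\tilde u$ solve \eqref{eq:det} with $\tilde u(t_1)=u(t_1)$. As long as $\frac12\le\tilde N/N\le2$, we have $|\tilde H|/\tilde N^2\le\lambda_2^{1/3}$, so $\tilde u\in\tT(\alpha)$. Then \eqref{eq:gronwall} and Lemma~\ref{le:lip}(b) give
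\[
d(u,\tilde u)\le\lambda_2^{0.9}.
\]
This improves the bound on $\tilde N/N$, so all of this holds on $[t_1,t_2]$. The $\tilde s$-length of the interval lies between $S/2$ and $2S$. By the lower bound just proved, $\tilde b\ge3/\log\sigma_2$ on it. Hence Proposition~\ref{pr:MR}(c) applies, and $e^{\eta/\tilde b}\le\sigma_2^{\eta/3}$.

By \eqref{eq:MRJ}, $0\le\jJ\le S^\eta$, and therefore $\int\Gamma_+(\tilde b)\dd\tilde s\le S^\eta$. Define $x>0$ by $\Gamma_+(x)=S^{2\eta-1}$. The set where $\tilde b>x$ has $\tilde s$-measure at most $S^{1-\eta}$. Since $\Gamma\le\Gamma_+^{1-2\eta}$, H\"older's inequality and \eqref{eq:MRvirial} give $\int\tilde\eE\dd\tilde s\le CS^{3\eta}$. So at some time of the interval we have both $\tilde b\le x$ and $\tilde\eE\le S^{-1/2}$. As $\jJ$ decreases,
\[
(1-\eta)\tilde b(t_2)^2\le(1+\eta)x^2+S^{-1/3},\qquad x=\frac{(1+\eta)\pi}{(1-2\eta)(1-\eta)\log\sigma_2}.
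\]
This gives the upper bound in \eqref{eq:blaw}.

\subsection{The rate and the profile}

By \eqref{eq:scale} and \eqref{eq:blaw}, for $t$ near $T$,
\[
T-t=\int_{\sigma(t)}^\infty\frac{\lambda^2}b\dd\sigma=(1+O(\eta))\frac{\lambda(t)^2\log\sigma(t)}{2\pi},
\]
with an absolute implied constant. It follows that $\log|\log(T-t)|=\log\sigma+O(1)$. This is \eqref{eq:loglog} with $\lambda$ in place of $\ell$ and $O(\eta)$ in place of $\epsilon$.

Since $b\to0$ and $\varrho\to0$, \eqref{eq:D} gives $D\to0$. By Lemma~\ref{le:track}, $\xi$ changes by at most $C\lambda^{-1/10}$ per unit of $s$. Hence
\[
|\xi|\le C+C\int\lambda^{-1/10-1/9}\dd\sigma\le C\lambda^{-1/4},
\]
so that $\lambda\xi\to0$. Up to a phase, the rescaled solution is $e^{i\lambda\xi y}(Q_b+\eps)$. As $\eps$ is bounded in $L^2$ and tends to zero in $\dot H^1$, this converges to $Q$ in $\dot H^1\cap L^\infty$. In particular $\ell/\lambda\to1$. Choosing $\eta$ small in terms of $\epsilon$ completes the proof. \qed

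\section{Conservative noise -- proof of Theorem~\ref{th:cons}}\label{sec:cons}

We work in Case V. Let $K$ be a large constant, depending on $\omega$. The two alternatives correspond to whether or not there is a regular time $t_0$ with
\begin{equation}\label{eq:entryV}
N_0\ge10N_*\qquad\text{and}\qquad b_0\ge K\lambda_0Y_0^{1/2}.
\end{equation}

\subsection{The trapped case}

Suppose that \eqref{eq:entryV} holds. On a regular interval $[t_0,t]$ where \eqref{eq:trap} holds, $\int b^2\dd s\le\sigma$. So \eqref{eq:fine} and \eqref{eq:radiation} give
\[
Y(t)\le Y_0+C(1+\sigma(t))+C\int_{t_0}^tY\dd t'.
\]
By Gr\"onwall's lemma, $Y\le CY_0(1+\sigma)$, with $C$ independent of $t_0$ and $K$. Hence
\[
\lambda^2Y\le CK^{-2}b_0^2(1+\sigma)e^{-1.98\sigma}.
\]
For large $K$, Lemma~\ref{le:trap} applies. So \eqref{eq:trapped} holds for $v$, and $|H(v)|\le C\log(1/\lambda)$ near $T$.

We pass to $u=e^{-iW}v$. The functionals $N$ and $\xi$ change by $O(1)$, and $H$ changes by $O(N)$. Thus $u\in\tT(\alpha)$ near $T$. After rescaling and a phase rotation, $u^\sharp$ and $v^\sharp$ differ by a unimodular factor $1+O(\lambda|y|)$. Lemma~\ref{le:lip}(a) gives $d(u,v)=O(\lambda)$. So $u$ satisfies \eqref{eq:criterion}, and Proposition~\ref{pr:criterion} gives the profile and alternative (i).

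\subsection{Boundedness of the energy}

Suppose now that \eqref{eq:entryV} never holds. With Corollary~\ref{co:backward}, this gives
\begin{equation}\label{eq:smallb}
|b|\le C\lambda L^{1/2}\qquad\text{at all regular times with }N\ge10N_* .
\end{equation}
Let $t_*\le t_1<t_2<T$, and put $n^2=C_*L_2$. We take $C_*$ so large that every time in $[t_1,t_2]$ with $N\ge n$ is regular and has $N\ge10N_*$. Consider the components $J$ of $\{t\in[t_1,t_2]:N>n\}$ on which $N$ somewhere exceeds $4n$. Outside their union, $|Y_t|\le CL_2$ by \eqref{eq:crude}. On each of them, \eqref{eq:fine}, \eqref{eq:radiation} and \eqref{eq:smallb} give
\[
\int_J|Y_t|\dd t\le C(1+L_2|J|).
\]
Unless $J=[t_1,t_2]$, it has an end point at which $N=n$. Lemma~\ref{le:track} then shows that $|J|\ge cn^{-2}$, that is, $1\le CL_2|J|$. Adding up, we obtain
\[
Y(t_2)\le Y(t_1)+C+C(T-t_1)L(t_2),
\]
with $C$ independent of $t_1$ and $t_2$. Fix $t_1$ with $C(T-t_1)\le\frac12$. Since $L$ is the running maximum of $Y$, it follows that $Y$ is bounded on $[0,T)$. So is $E(v)=H+\frac12M\xi^2$.

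\subsection{The rate and the profile}

There is now a fixed $n_0$ such that all times after $t_*$ with $N\ge n_0$ are regular, with $|b|\le C\lambda$ and $\varrho\le C\lambda^2$. On an interval of such times, \eqref{eq:L} gives
\begin{equation}\label{eq:speed}
|\log(\lambda_2/\lambda_1)|\le\eta+C\int_{t_1}^{t_2}N\dd t .
\end{equation}
Given $t\ge t_*$, put $n=\max(N(t),n_0)$. By \eqref{eq:infinite}, $N$ is unbounded. So $[t,T)$ contains an interval on which $N$ passes from $n$ to $4n$ while staying between these values. By \eqref{eq:speed}, its length is at least $c/n$. Hence $n\ge c/(T-t)$, and so $N(t)\ge c/(T-t)$ near $T$. As $\|\partial_xu\|_{L^2}\ge N(v)-C$, this proves alternative (ii).

In particular $\lambda\to0$, and \eqref{eq:D} gives $D\to0$. Since $\xi$ and $\partial_xW$ are bounded, $u$ has profile $Q$, as at the end of Section~\ref{sec:loglog}. The rates in (i) and (ii) are incompatible, so the theorem is proved. \qed

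\section{Non-conservative noise -- proof of Theorem~\ref{th:noncons}}\label{sec:noncons}

We work in Case U.

\subsection{A zero--one lemma}

Call a continuous $\psi:[0,\infty)\to\RR$ \emph{admissible} if $\psi(0)>0$ and $\psi(r)\ge r^{3/5}$ for large $r$. A Brownian motion stays below such a function forever with probability $p(\psi)>0$. For $a>0$, we say that the martingale $X$ of \eqref{eq:ito} is \emph{$(\psi,a)$-dominated after $t_0$} if
\[
X(t)-X(t_0)\le a\,\psi\big((R(t)-R(t_0))/a^2\big)\qquad\text{for all }t\in[t_0,T).
\]

\begin{lem}\label{le:01}
Let $\pP$ be an adapted random subset of $[0,T)$ that is closed in $[0,T)$. Let $a(t)$ be a positive continuous adapted process, and let $\psi$ be admissible. Almost surely on $\{T<\infty\}$, if $\pP$ accumulates at $T$, then there are $t_0\in\pP$ arbitrarily close to $T$ after which $X$ is $(\psi,a(t_0))$-dominated.
\end{lem}

\begin{proof}
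Let $T_j$ be the minimum of $j$ and the first time at which $\|u\|_{H^1}\ge j$. Let $\tau_j$ be the first point of $\pP\cap[T_j,T)$, and $\tau_j=T$ if there is none. These stopping times increase to $T$. Let $G_j$ be the event that $\tau_j<T$ and $X$ is $(\psi,a(\tau_j))$-dominated after $\tau_j$.

By the Dambis--Dubins--Schwarz theorem, $X(\tau_j+\cdot)-X(\tau_j)$ is a time change of a Brownian motion independent of $\fF_{\tau_j}$. So $\PP(G_j\mid\fF_{\tau_j})\ge p(\psi)$ on $\{\tau_j<T\}$. The event $G^k=\bigcup_{j\ge k}G_j$ is determined by the paths on $[0,T)$, and hence belongs to $\bigvee_j\fF_{\tau_j}$. By L\'evy's zero--one law, $\PP(G^k\mid\fF_{\tau_j})\to\mathbf 1_{G^k}$ almost surely. If all $\tau_j<T$, the limit is at least $p(\psi)$. So $G^k$ occurs for every $k$.
\end{proof}

Below, the sets $\pP$ and the functions $\psi$ involve constants that depend on $\omega$. All these constants can be taken rational. We discard in advance the null sets of Lemma~\ref{le:01} for the countably many choices.

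Fix $\omega$ as in Section~\ref{sec:reduced}, and \emph{suppose that \eqref{eq:criterion} fails}. We derive a contradiction. By Proposition~\ref{pr:criterion}, this proves the theorem.

\subsection{Bounds for a solution that is never trapped}

\begin{lem}\label{le:notrap}
There is $K_1$ such that $b<K_1\lambda(H^++N^{6/5})^{1/2}$ at all regular times close to $T$.
\end{lem}

\begin{proof}
Let $\pP$ be the set of times at which
\[
M\le M(Q)+\alpha/2,\qquad H\le\alpha N^2/2,\qquad b\ge K_1\lambda(H^++N^{6/5})^{1/2}.
\]
Since $b\le1$, for large $K_1$ all such times after $t_*$ are regular and have $N\ge10N_*$. Suppose that $\pP$ accumulates at $T$. Choose $t_0\in\pP$, $t_0>t_*$, after which $X$ is $(\psi,a)$-dominated, with $\psi(r)=1+r^{3/5}$ and $a=N_0^{6/5}$.

Note that $b_0\ge N_0^{-2/5}$. As long as \eqref{eq:trap} holds, \eqref{eq:coeff} and \eqref{eq:trapint} give
\[
R-R_0\le Ca^2e^{2.12\sigma},\qquad\int_{t_0}^t|\mathfrak m|\dd t'\le Cae^{\sigma/10}.
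\]
Hence $H\le H_0+Cae^{1.3\sigma}$, and $\lambda^2Y\le CK_1^{-2}b_0^2e^{-0.68\sigma}$, with $C$ independent of $t_0$ and $K_1$. For large $K_1$, Lemma~\ref{le:trap} applies and gives \eqref{eq:trapped}. By Lemma~\ref{le:modulus}(c) we also have $|H|\le Ce^{1.3\sigma}$, so that $\lambda^2|H|\le\lambda^{2/5}$ near $T$. This is \eqref{eq:criterion}, which we have excluded.
\end{proof}

\begin{lem}\label{le:elliptic}
There are $C_*$ and $c>0$ such that $q\ge cN^4$ at all times close to $T$ with $N^2\ge C_*L$.
\end{lem}

\begin{proof}
If $C_*$ is large, such a time is regular. By Lemma~\ref{le:track} and continuity, so is the preceding interval of $s$-length one, and $N^2\ge C_*L/4$ on it. By Corollary~\ref{co:backward} and Lemma~\ref{le:notrap}, $|b|$ and $\varrho$ are as small as we wish on this interval once $C_*$ is large. By \eqref{eq:D}, so is $D$ at the given time.

We have $\int(Q'^2-Q^6)=-M(Q)$. Inserting the decomposition in \eqref{eq:coeff} therefore gives
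\[
\lambda^2h_k=-M(Q)\Im V_k(x_0)+O\big(\|V_k\|_{W^{1,\infty}}(D+\lambda)\big).
\]
The lemma follows from the lower bound on $\sum_k(\Im V_k)^2$.
\end{proof}

For $n\ge1$, let $\pP_n$ be the set of times at which $N\ge n$ and
\[
L\le N^{6/5}\qquad\text{or}\qquad H=-L.
\]
The next two lemmas contradict each other.

\subsection{The energy returns to negative values}

\begin{lem}\label{le:return}
Every $\pP_n$ accumulates at $T$.
\end{lem}

\begin{proof}
If $L$ is bounded, this holds because $N$ is unbounded. Otherwise the times with $|H|=L$ accumulate at $T$. Take an admissible $\psi$ with $\psi(r)=\frac14-5r$ on $[0,1]$. Choose such a time $t_0$, close to $T$, after which $X$ is $(\psi,L_0)$-dominated. Let $t_1$ be the first later time with $|H|=2L_0$.

On $[t_0,t_1]$ we have $|\mathfrak m|\le CL_0+q/L_0$. Indeed, by \eqref{eq:coeff} the first term suffices unless $N^2/L_0$ is large. In that case Lemma~\ref{le:elliptic} gives $|\mathfrak m|\le Cq/N^2\le q/L_0$.

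Put $r=(R-R_0)/L_0^2$, and let $t_0$ be so close to $T$ that $C(T-t_0)\le\frac14$. While $r\le1$, \eqref{eq:ito} gives
\[
H\le L_0\big(1+\tfrac14+r+\psi(r)\big)=L_0\big(\tfrac32-4r\big).
\]
So $t_1$ comes before $r$ reaches $1$, and $H(t_1)=-2L_0=-L(t_1)$. Since $|H|\le CN^2$ and $L_0$ is arbitrarily large, $t_1\in\pP_n$.
\end{proof}

\subsection{Entering the trap}

\begin{lem}\label{le:entry}
If $\alpha_*$ is small in terms of $\eta$ and $\alpha$, then $\pP_n$ does not accumulate at $T$ for large $n$.
\end{lem}

\begin{proof}
\emph{Constants.} Put
\[
S=1+\frac{2e^4(K_0+2)}{c_1},\qquad\Theta=e^{(K_0+1)S+1},\qquad\epsilon_1=\frac1{10C_1S}.
\]
Choose $m_*\le1$ so that $\Gamma((K_0+1)m)\le\epsilon_1m^2$ for $0<m\le m_*$. These constants depend only on $\eta$ and $\alpha$. The sharp Gagliardo--Nirenberg inequality gives $H\ge\frac12N^2(1-M^2/M(Q)^2)$. We fix $\alpha_*$ so small that this implies $\lambda^2H^-\le m_*^2$. Next, choose $K_2\ge2$ with
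\[
4K_*\Theta^2K_2^{-2}\le\epsilon_1,\qquad K_2\ge5\Theta SK_1 .
\]
The numbers $0<r_1<r_2$ are determined below and do not depend on $n$. Take an admissible $\psi$ with $\psi\le1$ on $[0,r_2]$ and $\psi\le-K_2^2-2$ on $[r_1,r_2]$. The threshold $n$ is chosen last.

Suppose that $\pP_n$ accumulates at $T$. Take $t_0\in\pP_n$ close to $T$ after which $X$ is $(\psi,a)$-dominated, with $a=N_0^{6/5}$. Then $H_0\le a$, so $t_0$ is regular. Put
\[
m=\lambda_0\max(K_2^2a,L_0)^{1/2}.
\]
For large $n$ we have $m\le m_*$, and Corollary~\ref{co:backward} gives $b_0\ge-K_0m$. Let $t_1\ge t_0$ be the first time at which $b\ge m/S$ or $s=s_0+S/m$.

\medskip\noindent\emph{The scale stays comparable.} We claim that $[t_0,t_1]$ is regular, and that on it
\begin{equation}\label{eq:entryboot}
b\ge-(K_0+1)m,\qquad e^{-2}\le\lambda/\lambda_0\le\Theta .
\end{equation}
This is clear if $t_1=t_0$. Otherwise we argue by continuity. We have $m\ge N_0^{-2/5}$. So while \eqref{eq:entryboot} holds, \eqref{eq:coeff} gives
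\[
R-R_0\le C\lambda_0^{-2}S/m\le r_2a^2,\qquad\int_{t_0}^t|\mathfrak m|\dd t'\le CS/m\le a,
\]
for a suitable $r_2$ and large $n$. Hence
\begin{equation}\label{eq:Hupper}
H\le H_0+2a\le3a .
\end{equation}
Thus $Y\le4a$, which improves regularity. Moreover $\varrho\le4K_*\Theta^2\lambda_0^2a\le\epsilon_1m^2$ and $\Gamma(b)\le\epsilon_1m^2$. So the negative terms in \eqref{eq:V} add up to at most $m/2$, and the right side of \eqref{eq:L} is at most $\frac12$. Since $-(K_0+1)S\le\int b\dd s\le1$, both bounds in \eqref{eq:entryboot} are improved. In particular $t_1<T$.

\medskip\noindent\emph{The energy is negative.} We claim that
\begin{equation}\label{eq:negative}
H\le-\frac{m^2}{2\lambda_0^2}\qquad\text{for }s_0+1/m\le s\le s_1 .
\end{equation}
If $L_0>K_2^2a$, then $H_0=-L_0=-m^2/\lambda_0^2$, and \eqref{eq:negative} follows from \eqref{eq:Hupper}.

Otherwise $m^2=K_2^2\lambda_0^2a$. We have $t_1-t_0\le CN_0^{-8/5}$, so Lemma~\ref{le:modulus}(b) gives $L\le N_0^{3/2}$ on $[t_0,t_1]$ for large $n$. Lemma~\ref{le:elliptic} therefore applies on the whole interval. For $s\ge s_0+1/m$ it gives
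\[
R-R_0\ge c\,\Theta^{-2}\lambda_0^{-2}/m\ge r_1a^2,
\]
for a suitable $r_1$. By the choice of $\psi$, we get $H\le a+a-(K_2^2+2)a=-m^2/\lambda_0^2$. This proves \eqref{eq:negative}.

\medskip\noindent\emph{Conclusion.} If $s_1=s_0+S/m$, then \eqref{eq:V}, \eqref{eq:entryboot} and \eqref{eq:negative} give
\[
b_1\ge-(K_0+1)m+c_1e^{-4}\,\frac{m^2}2\cdot\frac{S-1}m=m .
\]
So $b_1\ge m/S$ in every case. On the other hand $N_1\le10N_0$, and \eqref{eq:Hupper} gives
\[
K_1\lambda_1\big(H_1^++N_1^{6/5}\big)^{1/2}\le5K_1\Theta\lambda_0a^{1/2}\le\frac{5K_1\Theta}{K_2}\,m\le\frac mS .
\]
This contradicts Lemma~\ref{le:notrap}.
\end{proof}

Lemmas~\ref{le:return} and \ref{le:entry} cannot both hold. So \eqref{eq:criterion} is satisfied, and Theorem~\ref{th:noncons} follows from Proposition~\ref{pr:criterion}. \qed

\end{document}
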